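\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{On planar Tron and Amazons with one queen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study games in which each player steers a single piece through
  the plane and the board is used up behind it. We construct a family
  of planar graphs of degree 3 on which several such games all
  evaluate quantified Boolean formulas. The main ingredient is a maze
  whose longest path depends on the choices that the players made
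  earlier. As applications, we show that Tron is PSPACE-complete on
  the square grid, and that Amazons is PSPACE-complete when each
  player has only one queen. We also prove Okada's conjecture that
  undirected partizan edge Geography is PSPACE-complete on planar
  graphs of maximum degree 3, and the conjecture of Buchanan et
  al.\ that Trail Trap is PSPACE-complete.
\end{abstract}

\section{Introduction}

Tron is a game for two players, named after the light cycle race in
the 1982 film. Each player owns a token on a graph, which in the
original game is part of the square grid. The players, called Left and
Right, take turns moving their token to an adjacent vertex that
neither token has visited. A player who cannot move loses. In a
variant called \emph{partizan edge Geography}, it is the edges that
cannot be reused. \emph{Trail Trap} is a form of the edge game in
which the players also choose where to start.

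Amazons was invented by Walter Zamkauskas in 1988. It is usually
played on a $10\times 10$ board with four queens per player. A turn
consists of moving a queen as in chess and then shooting an arrow,
which travels from the queen's new square by another queen's move and
burns the square where it lands. Neither queens nor arrows may enter
or cross a square that is burnt or occupied. Again, a player who
cannot move loses. In a narrow passage, a queen who wants to advance
must burn the square behind her, so she behaves much like a token in
Tron.

Games of this kind are relatives of Geography, in which the players
share one token. Geography is PSPACE-complete on directed graphs
\cite{Schaefer}, even planar ones of maximum degree 3 \cite{LS}.
Versions with two tokens were studied by Bodlaender \cite{Bodlaender}
and by Fraenkel and Simonson \cite{FS}. Undirected graphs are more
difficult to handle, since a player can enter a gadget from the wrong
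side. Miltzow \cite{Miltzow} proved that Tron is PSPACE-complete on
general undirected graphs, and Fox and Geissler \cite{FG} proved the
same for bipartite graphs. For the arcade game on the grid, Viglietta
\cite{Viglietta} proved NP-hardness. Recently, Okada \cite{Okada}
showed that two versions of partizan edge Geography are
PSPACE-complete on general undirected graphs, and conjectured that
they remain so on planar graphs of maximum degree 3. Buchanan et
al.\ showed that Trail Trap is NP-hard and conjectured that it is
PSPACE-complete \cite[Conj.~23]{TrailTrap}.

Amazons was shown to be PSPACE-complete by Furtak, Kiyomi, Uno, and
Buro \cite{FKUB} and by Hearn \cite{Hearn}. In these reductions, the
number of queens grows with the size of the instance. To our
knowledge, the best previous lower bound for a bounded number of
queens is the NP-hardness that comes from Buro's work on endgames
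\cite{Buro}.

We determine the complexity of all of these games with one
construction.

\begin{theorem}\label{thm:main}
  Deciding the winner is PSPACE-complete for each of the following:
  \begin{enumerate}
  \item Tron with given starting vertices, on induced subgraphs of the
    square grid of maximum degree 3;
  \item partizan edge Geography with given starting vertices, on the
    same graphs, whether or not the tokens may share a vertex;
  \item Amazons positions in which each player has exactly one queen;
  \item Trail Trap, and Tron with freely chosen starting vertices, on
    planar graphs of maximum degree 3.
  \end{enumerate}
\end{theorem}

Every move in these games uses up a vertex, an edge, or a square.
Therefore plays have polynomial length and the problems are in PSPACE.
The rest of the paper is concerned with hardness.

\subsection*{Outline of the paper}

In Section~\ref{sec:corridors}, we show that the differences between
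the rules become negligible when the board consists of long corridors.

In Section~\ref{sec:maze}, we turn an arbitrary Boolean formula into a
planar maze. An assignment of truth values blocks some of the maze's
doors, and a sufficiently long path survives exactly when the formula
is satisfied.

In Section~\ref{sec:reduction}, we add tracks along which the players
choose the truth values, as well as a race that punishes a player for
entering the maze early. This completes the main reduction.

Sections~\ref{sec:tron}--\ref{sec:trailtrap} contain the applications
to Tron and edge Geography, to Amazons, and to Trail Trap,
respectively.

\section{Games in long corridors}\label{sec:corridors}

\subsection{Four games on graphs}

Consider a finite undirected graph with one token for each player. We
will use the following rules for making a move.
\begin{itemize}
\item In the \emph{vertex game}, the token moves to an unoccupied
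  neighbor, and the vacated vertex is deleted. This is Tron.
\item In the two \emph{edge games}, the token moves along an edge, and
  this edge is deleted. In the \emph{distinct} edge game, the
  destination must be unoccupied. In the other edge game, there is no
  such restriction. These are the two games of \cite{Okada}.
\item In the \emph{arrow game}, the token moves to an unoccupied
  neighbor, and the player then deletes an unoccupied neighbor of the
  token's new vertex. This may be the vertex that was just vacated.
\end{itemize}
In all four games, the players alternate, and the first player who
cannot move loses.

\subsection{Networks and their models}

\begin{definition}[Network]
  A \emph{network} $N$ is a finite connected planar graph in which
  every vertex has degree 1 or 3, every edge $e$ has a positive
  integer length $\ell(e)$, and two leaves $s_L,s_R$ are
  distinguished. The vertices of degree 3 are called \emph{junctions}.
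\end{definition}

We regard each edge as an interval of the given length, so that we can
speak of points of $N$ and distances between them. We write $|N|$ for
the number of vertices.

\begin{definition}[Model]
  Let $K\geq 100|N|$. A \emph{model} of $N$ at \emph{scale} $K$ is a
  graph obtained by replacing each edge $e$ by a path with $k_e$
  edges, called a \emph{corridor}, where
  \[
  \sum_e \Bigl|\frac{k_e}{K}-\ell(e)\Bigr|\leq\frac{1}{10}.
  \]
  Left's token starts at $s_L$ and Right's token starts at $s_R$.
\end{definition}

We identify the vertices of a corridor with equally spaced points of
the corresponding edge. Adjacent vertices are then less than $1/100$
apart.

\subsection{Tokens follow routes}

A \emph{route} for a player is a curve in $N$ that begins at the
player's starting leaf and visits no point twice, except that it may
end at a junction that it visited before. A route may end in the
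interior of an edge.

\begin{lemma}\label{lem:routes}
  In any play of any of the four games on a model, each token traces a
  route, and the following hold.
  \begin{enumerate}
  \item At all times, the lengths of the two routes traced so far
    differ by less than $1/3$.
  \item No token passes through a junction that a token has already
    passed through.
  \item A player can follow any planned route, provided that the
    opponent always stays at distance at least $1/2$ from the part
    that has not yet been travelled.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In the vertex game, it is clear that the tokens trace routes and
  that (b) holds. The same is true in the edge games, because passing
  through a junction uses two of its three edges.

  Now consider the arrow game. Call a token \emph{committed} if it is
  on an inner vertex of a corridor and the vertex behind it has been
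  deleted, or if it has not yet moved. A committed token can only move
  forward. If it arrives at a leaf, it is stuck. If it arrives at an
  inner vertex, then either it deletes the vertex behind it and is
  committed again, or it deletes the vertex ahead and has at most one
  more move. In the latter case, we consider its route to have ended.

  Suppose that the token arrives at a junction $u$. To get two steps
  away from $u$, it must first move to a neighbor of $u$ and spare the
  next vertex of that corridor. It then has to delete $u$, so it is
  committed again. The corridor is a new one, since the corridor by
  which the token arrived has been cut. Until this happens, we regard
  the route as ending at $u$. Each move made in the meantime deletes
  one of the 7 vertices within two steps of $u$. It follows that the
  token traces a route, that (b) holds, and that at most $7|N|$ of the
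  token's moves fail to extend its route.

  In all four games, a player who has made $j$ moves and traced a
  route of length $d$ therefore satisfies
  $d-0.1\leq j/K\leq d+0.17$. The players' numbers of moves differ by
  at most 1, which proves (a).

  For (c), the player walks along the planned route, and in the arrow
  game always deletes the vacated vertex. The opponent only occupies
  or deletes things within two steps of the opponent's own route, and
  so never interferes.
\end{proof}

Part (a) gives us a way of recognizing wins. If one player can follow
a route of length at least $d+1$, while the opponent's route cannot
get longer than $d$, then the play ends before the former player runs
out of moves. So that player wins, no matter who moved first.

\section{Every Boolean formula is a planar maze}\label{sec:maze}

\subsection{Constraints along a line}

\begin{definition}[Line system]
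  A \emph{constraint} is a set of two or three Boolean variables. It
  is \emph{satisfied} if exactly one of them is true. A \emph{line
  system} is a set of constraints, drawn without crossings as follows.
  The variables are points on a horizontal line. Each constraint is a
  point above or below the line, and is joined to its variables by
  arcs on that side of the line. All constraints with three variables
  are above the line.
\end{definition}

Drawings of this kind are familiar from planar 1-in-3 satisfiability;
see Mulzer and Rote \cite{MR}. We need a version in which the input
variables are in prescribed places, so we include a proof.

\begin{lemma}\label{lem:line}
  Given a Boolean formula $\phi(x_1,\ldots,x_m,y_1,\ldots,y_m)$, we
  can compute in polynomial time a line system whose variables, from
  left to right, are
  \[
  x_1,\ldots,x_m,\quad z_t,\ldots,z_1,\quad y_m,\ldots,y_1,
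  \]
  such that an assignment to the $x_i$ and $y_i$ satisfies $\phi$ if
  and only if it extends to an assignment satisfying all of the
  constraints.
\end{lemma}

\begin{proof}
  Place the $x_i$ and $y_i$ on the line in the required order. Draw a
  circuit for $\phi$, made of AND and NOT gates, above the interval
  between $x_m$ and $y_m$, and lead the input wires to it. There is a
  fixed planar circuit of such gates that simulates a crossing of two
  wires \cite{McColl}, so we can assume that there are no crossings.
  Contract each wire, with all of its branches, to a variable at its
  source.

  Replace a NOT gate with input $a$ and output $b$ by the constraint
  $\{a,b\}$. Replace an AND gate with inputs $a,b$ and output $c$ by
  \[
  \{a,a'\},\quad \{b,b'\},\quad \{a',c,u\},\quad \{b',c,w\},\quad
  \{a,v,w\},
  \]
  where $a',b',u,v,w$ are new. The first two constraints say that
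  $a'=1-a$ and $b'=1-b$. If $a=0$, the others have the unique solution
  $c=u=0$, $w=b$, $v=1-b$. If $a=1$, they have the unique solution
  $v=w=0$, $c=b$, $u=1-b$. So the constraints express $c=a\wedge b$.
  Their incidence graph is a cycle with trees attached, and can be
  drawn in place of the gate. Finally, force the circuit's output $o$
  to be true by the constraints $\{o,u\}$, $\{o,v\}$, $\{o,u,v\}$,
  with new $u$ and $v$. These can be drawn next to $o$.

  It remains to put the auxiliary variables on the line. Make the
  drawing polygonal, with its nodes and bends in general position. For
  each auxiliary variable, deform the line by pushing a thin vertical
  finger up to that variable. All constraints are still on the upper
  side of the deformed line, but some arcs cross fingers. Follow each
  arc from its variable $v$ toward its constraint. When it crosses a
  finger, put new variables $v'$ and $v''$ at the two crossing points,
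  add the constraints $\{v,v'\}$ and $\{v',v''\}$ along the arc, and
  continue with $v''$ in place of $v$. These constraints say that
  $v''=v$. The first is on the upper side and the second is on the
  lower side. There are polynomially many crossings, and straightening
  the line gives the required system.
\end{proof}

\subsection{Rooms and switches}\label{ssec:rooms}

Fix a line system as in Lemma~\ref{lem:line}, with $n$ variables and
$k$ constraints. We turn its drawing into an arrangement of regions in
the plane.
\begin{itemize}
\item The line is thickened to a long rectangle, called the
  \emph{hall}.
\item For each variable, we attach a small disk to the upper side of
  the hall and another one to the lower side. These are the variable's
  two \emph{switches}.
\item Each constraint, together with its arcs, is thickened to a disk
  called a \emph{room}. For each variable of the constraint, the room
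  touches that variable's switch on its own side of the hall.
\end{itemize}
The boundaries of these regions form a plane graph in which all
vertices have degree 3. An edge along which a switch touches the hall
or a room is called a \emph{door}. The remaining edges of the switches
are called \emph{walls}, and the remaining edges of the hall and rooms
are called \emph{heavy}. Doors alternate with walls around each
switch, and with heavy edges around the hall and each room. Every
vertex meets one edge of each kind.

Let $ab$ be the heavy edge on the upper side of the hall between $x_m$
and $z_t$. The \emph{maze} is the graph obtained by deleting this
edge. Let $h$ be the number of heavy edges in the maze, and let $D$ be
the number of doors, which is also the number of walls. For a positive
integer $C$, to be chosen later, we assign lengths as follows:
\[
\text{wall: } 1,\qquad \text{door: } 2C+1,\qquad
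\text{heavy edge: } B=(2C+2)D+2.
\]
We also let
\[
\Lambda = hB+(2C+1)D-2C(n+k).
\]
Since $n+k\leq D$, we have $\Lambda\geq hB$.

We say that a path leaves a switch \emph{closed} if it uses all of the
switch's doors and none of its walls, and that it \emph{opens} the
switch if it uses all of the walls and none of the doors. See
Figure~\ref{fig:switch}. Cycles with two such states are a standard
tool in planar Hamiltonicity reductions; see Plesn\'ik \cite{Plesnik}
and Demaine and Rudoy \cite{DR}.

\begin{figure}
  \newcommand{\switchpic}[2]{%
    \begin{tikzpicture}[scale=0.85,
        yes/.style={line width=1.8pt},no/.style={dashed},
        line cap=round,baseline=(current bounding box.center)]
      \draw[yes] (-1,0)--(0.7,0) (2.3,0)--(4,0);
      \draw[yes] (0.3,0.9)--(-0.6,1.9) (1.1,1.6)--(0.2,2.6);
      \draw[yes] (2.7,0.9)--(3.6,1.9) (1.9,1.6)--(2.8,2.6);
      \draw[#1] (0.7,0)--(2.3,0) (0.3,0.9)--(1.1,1.6)
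                (1.9,1.6)--(2.7,0.9);
      \draw[#2] (0.7,0)--(0.3,0.9) (1.1,1.6)--(1.9,1.6)
                (2.7,0.9)--(2.3,0);
      \node at (1.5,-0.45) {\small hall};
      \node at (1.5,0.7) {\small switch};
      \node at (-0.6,2.6) {\small room};
      \node at (3.6,2.6) {\small room};
    \end{tikzpicture}}
  \[
  \text{(a)}\ \switchpic{yes}{no}\qquad\qquad
  \text{(b)}\ \switchpic{no}{yes}
  \]
  \caption{A switch that touches two rooms. The edges of the path are
    solid. (a) The switch is closed. (b) The switch is open.}
  \label{fig:switch}
\end{figure}

\subsection{Long paths verify assignments}

An assignment $\alpha$ to all $n$ variables \emph{selects} the upper
switch of each true variable and the lower switch of each false
variable. The constraints below the line have two variables, so for
them, having exactly one true variable is the same as having exactly
one false variable. Therefore, $\alpha$ satisfies the line system if
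and only if every room touches exactly one selected switch.

\begin{proposition}\label{prop:maze}
  Given an assignment $\alpha$, delete from the maze the door between
  each selected switch and the hall. If $\alpha$ satisfies the line
  system, there remains a path of length $\Lambda$ from $a$ to $b$.
  Otherwise, every remaining path from $a$ to $b$ has length at most
  $\Lambda-2$.
\end{proposition}

\begin{proof}
  First suppose that $\alpha$ satisfies the system. Start with the
  boundaries of the hall and of the rooms, which are disjoint cycles.
  Open the selected switches one at a time, replacing their doors by
  their walls. When a switch is opened, one of its doors is on the
  cycle containing $ab$, and the others are on the boundaries of
  distinct rooms that have not been changed yet. So these cycles merge
  into one. At the end, there is a single cycle. It contains all heavy
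  edges, and $n+k$ doors have been traded for walls. Removing $ab$
  gives the desired path.

  Conversely, consider a remaining path from $a$ to $b$ of length
  greater than $\Lambda-2$. It uses every heavy edge, for otherwise
  its length would be at most
  $(h-1)B+(2C+2)D=hB-2$. Hence at every vertex, including $a$ and $b$,
  it uses exactly one of the incident door and the incident wall. It
  follows that each switch is either open or closed. If the open
  switches have $r$ doors in total, the length of the path is
  $hB+(2C+1)D-2Cr$, and therefore $r\leq n+k$.

  Each of the $n$ selected switches is open, because one of its doors
  is missing. Also, each of the $k$ rooms touches an open switch, or
  else the path would contain the room's entire boundary cycle. This
  accounts for $n$ doors of the hall and $k$ doors of rooms, so there
  are no others. Thus the open switches are exactly the selected ones,
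  and each room touches exactly one of them.
\end{proof}

\section{Corridor games evaluate quantified formulas}
\label{sec:reduction}

It is PSPACE-complete to decide the truth of a formula of the form
\[
\Phi \;=\; \forall x_1\exists y_1\cdots\forall x_m\exists y_m\;
\phi(x_1,\ldots,x_m,y_1,\ldots,y_m),
\]
where $\phi$ has no quantifiers \cite{SM}. In this section, we
construct a network on which Left wins if and only if $\Phi$ is true.
As in \cite{Bodlaender,Miltzow}, the players assign the variables by
choosing between parallel paths, and as in \cite{Miltzow}, long paths
are used to slow down a player who strays. What is different here is
that the opponent does not pick a clause to be checked. Instead, Left
checks the whole formula alone, by walking through the maze.

\subsection{The network}

Apply Lemma~\ref{lem:line} to $\phi$, let
\[
T=4(m+t)+2\qquad\text{and}\qquad C=T+10,
\]
and build the maze of Section~\ref{ssec:rooms}. Inside the hall, we
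draw the graph shown in Figure~\ref{fig:tracks}, which we now
describe.

\begin{figure}
  \newcommand{\dia}[2]{%
    \draw (#1,0)--++(0.3,0.4)--++(0.5,0)--++(0.3,-0.4)
      --++(-0.3,-0.4)--++(-0.5,0)--cycle;
    \draw[dashed] (#1+0.3,0.4)--++(0,0.5) (#1+0.8,0.4)--++(0,0.5)
      (#1+0.3,-0.4)--++(0,-0.5) (#1+0.8,-0.4)--++(0,-0.5);
    \node at (#1+0.55,0) {\small $#2$};}
  \[
  \begin{tikzpicture}[scale=0.95]
    \dia{0.5}{x_1}\dia{2.9}{x_m}\dia{8.2}{z_t}\dia{10.6}{y_1}
    \draw (0,0)--(0.5,0) (1.6,0)--(1.9,0) (2.6,0)--(2.9,0)
      (4,0)--(8.2,0) (9.3,0)--(9.6,0) (10.3,0)--(10.6,0)
      (11.7,0)--(12.4,0);
    \node at (2.28,0) {$\cdots$};
    \node at (9.98,0) {$\cdots$};
    \draw (5,0)--(5,-1.1) node[below] {\small prize};
    \draw (7.4,0)--(7.4,-1.1) node[below] {\small refuge};
    \draw (6.2,0)--(6.2,1.4) node[above] {$a$};
    \node[right] at (6.2,0.9) {\small entrance};
    \foreach \x in {0,5,6.2,7.4,12.4} {\fill (\x,0) circle (2pt);}
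    \fill (6.2,1.4) circle (2pt);
    \node[left] at (0,0) {$s_R$};
    \node[right] at (12.4,0) {$s_L$};
    \node[above] at (5,0) {$c$};
    \node[below] at (6.2,0) {$p$};
    \node[above] at (7.4,0) {$q$};
  \end{tikzpicture}
  \]
  \caption{The inside of the hall. The dashed edges are the connectors.
    The rest of the maze surrounds this picture.}
  \label{fig:tracks}
\end{figure}

For each variable, there is a \emph{diamond}. It consists of two
vertices joined by an upper and a lower \emph{lane}, each of which is
a path of three edges of length 1. Taking the upper lane means making
the variable true.

\emph{Right's track} leads from $s_R$ through the diamonds of
$x_1,\ldots,x_m$ to a vertex $c$. \emph{Left's track} leads from $s_L$
through the diamonds of $y_1,\ldots,y_m,z_1,\ldots,z_t$ to a vertex
$q$. The first edge of Left's track has length 2, the last edge of
Right's track has length $T+1-4m$, and all other edges of the tracks
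have length 1. Thus, Right's track reaches the diamond of $x_i$ after
distance $4i-3$, and Left's track reaches that of $y_i$ after distance
$4i-2$. Left's track reaches $q$ after distance $T$, and Right's track
reaches $c$ after distance $T+1$. We join both $c$ and $q$ to a new
vertex $p$ by edges of length 2.

Next, we attach the maze. Divide each door of the hall into three
edges of lengths $C$, $1$, and $C$. Identify the middle one with the
middle edge of the lane that faces this door, and call the other two
\emph{connectors}. A token that travels through a lane thereby
destroys the door between the hall and the corresponding switch.

Let $M$ be the total length of all edges so far. We add four more
edges:
\begin{itemize}
\item the \emph{entrance}, of length $2M$, from $p$ to $a$;
\item the \emph{exit}, of length $2M$, from $b$ to a new leaf;
\item the \emph{refuge}, of length $3M$, from $q$ to a new leaf;
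\item the \emph{prize}, of length $4M+\Lambda$, from $c$ to a new
  leaf.
\end{itemize}
The vertices $p$ and $a$ are on a common face, so the result is planar.
All degrees are 1 or 3. We call this network $N_\Phi$. It can be
computed in polynomial time, and its total length is polynomial in the
size of $\Phi$.

\subsection{The strategies}

\begin{proposition}\label{prop:reduction}
  Consider any of the four games on any model of $N_\Phi$, with either
  player moving first. Then Left has a winning strategy if and only if
  $\Phi$ is true.
\end{proposition}

Informally, the game is meant to go as follows. Both players walk
along their tracks and assign the variables. Right then takes the
prize, while Left goes through the entrance, the maze, and the exit.
The prize is slightly shorter than what Left can get with a satisfying
assignment, and slightly longer than what Left can get otherwise. A
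player who leaves the track loses so much time that the opponent can
pass through all of $c$, $p$, and $q$. The stray player can then use
the entrance or the exit, but not both.

\begin{proof}
  We start with two observations. First, a route of length less than
  $C$ cannot traverse a connector. Therefore, either Left's route
  passes through one lane of each diamond on Left's track and reaches
  $q$ at length exactly $T$, or it reaches none of $c,p,q$ before
  length $C$. If Left's route is longer than $T$ and shorter than $C$
  and has not passed through $q$, we say that Left has \emph{strayed}.
  In this case, the route has not entered the last edge of the track.
  Until it has length $C$, it stays at distance at least 1 from
  $c,p,q$ and from all edges that join them to each other or to
  leaves. The same remarks apply to Right, with $c$ and $T+1$ in place
  of $q$ and $T$.

  Second, suppose that one player has strayed and the other has passed
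  through $c$, $p$, and $q$. By Lemma~\ref{lem:routes}(b), the stray
  player cannot enter the prize or the refuge, and both the entrance
  and the exit are dead ends. So this player's route can never be
  longer than $M+2M=3M$.

  \medskip
  \emph{Suppose that $\Phi$ is true.} Left follows the track to $q$
  and continues to $p$, which is reached at length $T+2$. All points
  of this route are at distance at least $T+3$ from $s_R$, so by
  Lemma~\ref{lem:routes}(a) and (c), Right cannot interfere.

  When Left reaches the diamond of $y_i$, Right has travelled more
  than $4i-3$. Unless Right has left the track, the values of
  $x_1,\ldots,x_i$ are therefore known, and Left chooses $y_i$
  according to a winning strategy for the existential player in
  $\Phi$. Left then chooses $z_1,\ldots,z_t$ so as to satisfy the line
  system, which is possible by Lemma~\ref{lem:line}. If Right leaves
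  the track, Left makes the remaining choices arbitrarily. When Left
  arrives at $p$, Right has travelled more than $T+1$, so there are
  two cases.
  \begin{itemize}
  \item Case 1: Right has strayed. Left goes to $c$, arriving at
    length $T+4$, and takes the prize. Left is well inside the prize
    before Right's route has length $C$, so Right cannot interfere.
    Left's route is longer than $4M+1$ and Right's has length at most
    $3M$.
  \item Case 2: Right has passed through $c$. Then all variables have
    been assigned, and the assignment satisfies the line system. Left
    takes the entrance, the path of Proposition~\ref{prop:maze}, and
    the exit. Right's route up to $c$ is at distance at least 1 from
    all of these. From now on, Right is confined to the prize or the
    edge $cp$. Since Right cannot reach $p$ before length $T+3$, Right
    stays at distance at least $2/3$ from the rest of Left's route.
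    Left's route has length $T+2+4M+\Lambda$, and Right's has length
    at most $T+1+4M+\Lambda$.
  \end{itemize}
  In both cases, Left wins.

  \medskip
  \emph{Suppose that $\Phi$ is false.} Right follows the track to $c$,
  which is reached at length $T+1$. Left cannot interfere, because
  Right's track is at distance $T+4$ from $s_L$. When Right reaches
  the diamond of $x_i$, the values of $y_1,\ldots,y_{i-1}$ are known,
  unless Left has left the track. Right chooses $x_i$ according to a
  winning strategy for the universal player in the former case, and
  arbitrarily in the latter. When Right arrives at $c$, Left has
  travelled more than $T$, so again there are two cases.
  \begin{itemize}
  \item Case 1: Left has strayed. Right goes through $p$ to $q$,
    arriving at length $T+5$, and takes the refuge. As before, the
    stray player is too late to interfere. Right's route has length
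    $T+5+3M$ and Left's has length at most $3M$.
  \item Case 2: Left has passed through $q$. Then all variables have
    been assigned and $\phi$ is false, so the assignment does not
    satisfy the line system. Right takes the prize. Left cannot reach
    $c$ before length $T+4$, so Right obtains a route of length
    $T+1+4M+\Lambda$.

    If Left's route does not enter the exit, it uses at most one of
    the refuge and the entrance, and its length is at most $T+3M$.
    Otherwise, it continues from $q$ to $p$, then through the entrance
    to $a$, and then to $b$. Both ends of every diamond, and both
    inner vertices of every chosen lane, have already been passed
    through. So the part from $a$ to $b$ is a path in the maze that
    avoids the doors between the selected switches and the hall. By
    Proposition~\ref{prop:maze}, Left's whole route has length at most
    $(T+2)+2M+(\Lambda-2)+2M=T+4M+\Lambda$.
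  \end{itemize}
  In both cases, Right wins.
\end{proof}

\section{Application: Tron on the square grid}\label{sec:tron}

To apply Proposition~\ref{prop:reduction} to a particular kind of
board, we only need to find models of networks on that board.

\begin{lemma}\label{lem:grid}
  Given a network of total length $L$, we can compute in time
  polynomial in $L$ a positive integer $K_0$ and a subgraph $G_0$ of
  the square grid, such that $G_0$ is a subdivision of the network in
  which each edge $e$ becomes a path with exactly $K_0\ell(e)$ edges.
\end{lemma}

\begin{proof}
  Every planar graph of maximum degree at most 4 has a subdivision
  that is a subgraph of a square grid of polynomial size, and such a
  drawing can be found in polynomial time \cite{Valiant,TT}. Take such
  a drawing of the network, say with $P$ grid edges. Magnify it by the
  factor $s=16PL$, and let $K_0=sP$. The path for $e$ is now too short
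  by an even number between $0$ and $K_0L=s^2/16$.

  Choose one magnified grid edge on each path, and erect a square of
  side $s/4$ on its middle quarter. These squares are disjoint from
  each other, and meet the drawing only in their bases. Each base
  contains $s/8$ disjoint unit edges. We can replace any of them by
  the other three sides of a $1\times i$ rectangle in the square,
  where $i\leq s/4$, and this makes the path longer by $2i$. In this
  way, we can add any even number up to $s^2/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
  Apply Lemma~\ref{lem:grid} to $N_\Phi$, and let $G_1$ be the result
  of magnifying $G_0$ by the factor $200L$. Magnifying a subgraph of
  the grid by a factor of at least 2 yields an induced subgraph. Since
  $|N_\Phi|\leq 2L$, the graph $G_1$ is a model of $N_\Phi$ at scale
  $K_1=200LK_0$. The claim follows from
  Proposition~\ref{prop:reduction}.
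\end{proof}

\begin{remark}
  In the arcade version of Tron, the players move simultaneously. The
  strategies of Proposition~\ref{prop:reduction} keep the winner many
  steps away from the opponent, and each of their decisions depends
  only on choices that the opponent made many moves earlier. So they
  also win the simultaneous game, regardless of how collisions are
  scored.
\end{remark}

\section{Application: Amazons with one queen}\label{sec:amazons}

Queens and arrows can travel long distances, so we need a board on
which all lines of sight are short. Let $W$ be the graph on $\Z^2$ in
which $(x,y)$ is always joined to $(x+1,y)$, and is joined to
$(x,y+1)$ when $x+y$ is even. This is the honeycomb lattice, drawn as
a brick wall.

\begin{lemma}\label{lem:amazons}
  The arrow game on any finite induced subgraph of $W$ is isomorphic
  to an Amazons position with one queen per player.
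\end{lemma}

\begin{proof}
  Send the vertex $(x,y)$ to the square $(x,2y+1)$ if $x+y$ is even,
  and to the square $(x,2y)$ if $x+y$ is odd. The image of $W$ is the
  following pattern of white squares:
  \[
  \begin{tikzpicture}[scale=0.38]
    \fill[black!45] (0,0) rectangle (12,8);
    \foreach \x in {0,...,11} {
      \foreach \y in {0,...,3} {
        \pgfmathtruncatemacro{\row}{2*\y+1-mod(\x+\y,2)}
        \fill[white] (\x,\row) rectangle ++(1,1);
      }
    }
    \draw (0,0) grid (12,8);
  \end{tikzpicture}
  \]
  The image of an even vertex has white neighbors exactly to the
  north, southeast, and southwest. The image of an odd vertex has
  white neighbors exactly to the south, northeast, and northwest. In
  both cases, these are the images of the vertex's three neighbors in
  $W$. Since no two of the three directions are opposite, no three
  consecutive squares of a row, column, or diagonal are white.

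  Burn all squares outside the image of the given subgraph, and
  replace the tokens by queens. Then queens and arrows can only travel
  one step at a time, along edges of the subgraph. These are the rules
  of the arrow game.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
  We transfer the model $G_1$ of Section~\ref{sec:tron} to $W$.
  Replace a horizontal edge from $(i,j)$ to $(i+1,j)$ by the path
  \[
  (4i+1,2j),\quad (4i+2,2j),\quad (4i+3,2j),\quad (4i+4,2j),
  \]
  and a vertical edge from $(i,j)$ to $(i,j+1)$ by the path
  \[
  (4i,2j),\quad (4i,2j+1),\quad (4i+1,2j+1),\quad (4i+1,2j+2).
  \]
  Let $G_2$ be the subgraph of $W$ induced by the vertices of these
  paths. Its only additional edges are those from $(4i,2j)$ to
  $(4i+1,2j)$, when both ends are present. The paths that leave
  $(i,j)$ to the left and upward start at the first of these two
  vertices, and those that leave to the right and downward start at
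  the second. Since $G_1$ has maximum degree 3, it follows that $G_2$
  is a subdivision of $N_\Phi$.

  Each edge of a corridor of $G_1$ contributes three edges to $G_2$.
  Each inner vertex where the corridor goes straight contributes one
  more edge, and each turn and each end contributes zero or one. So
  the number of edges of the corridor is multiplied by 4, with an
  error of at most one more than its number of turns. The turns occur
  at vertices of $G_0$, so these errors add up to at most $K_0L$. As
  $K_0L/(4K_1)<1/10$, the graph $G_2$ is a model of $N_\Phi$ at scale
  $4K_1$. Now apply Lemma~\ref{lem:amazons} and
  Proposition~\ref{prop:reduction}.
\end{proof}

\begin{remark}
  By adding queens that are surrounded by burnt squares, we get the
  same result for any fixed positive numbers of queens, including the
  usual four per player.
\end{remark}

\section{Application: Trail Trap}\label{sec:trailtrap}

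Trail Trap \cite{TrailTrap} is the distinct edge game, except that the
graph is initially empty of tokens. On their first turn, each player
places their token on an unoccupied vertex of their choice and then
makes a move. Let us say that Left goes first. The difficulty is that
Right can now start anywhere, including directly in front of Left. We
deal with this by giving Left two equally long ways to go, and leaving
Right only one start that forces Left to choose a particular one of
them.

Let $G$ be a model of $N_\Phi$, and let $H=|E(G)|+10$. An \emph{arm}
is a copy of $G$ with a path of $H$ edges attached at each of $s_L$
and $s_R$. The free ends of these paths are called the arm's
\emph{near end} and \emph{far end}, respectively. Take two arms and
identify their near ends to form a vertex $v$. Attach a new leaf $v'$
to $v$. Let $w$ be the neighbor of $v$ in the first arm, and attach to
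$w$ a path of two edges, called the \emph{spur}. The resulting graph
$U$ is planar and has maximum degree 3. We refer to the first arm
together with the spur as the \emph{first side} of $U$, and to the
other arm as the \emph{second side}.

Recall that a \emph{trail} is a walk without repeated edges. In this
section, the length of a trail is its number of edges. Let $A$ be the
greatest length of a trail in an arm.

\begin{lemma}\label{lem:arm}
  Every trail of length $A$ in an arm is a path between its two ends.
  The longest trails in the first side have length $A+1$, and they
  join the far end to the tip of the spur.
\end{lemma}

\begin{proof}
  Since $G$ is connected, $A\geq 2H>H+|E(G)|$. So a longest trail in
  an arm uses edges of both attached paths. It must begin in one of
  them and end in the other, and by maximality, it joins the two ends.
  A trail between leaves in a graph of maximum degree 3 is a path.

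  A trail that uses the spur consists of at most two edges of the spur
  and a trail in the arm that starts at $w$. The latter is either the
  edge $wv$, or can be extended by this edge. So its length is at most
  $A-1$. This bound is attained, and only by trails that finish at the
  far end.
\end{proof}

\begin{proposition}\label{prop:trailtrap}
  Left wins Trail Trap on $U$ if and only if $\Phi$ is true.
\end{proposition}

\begin{proof}
  By \emph{further moves}, we mean moves after a player's first turn.
  Since Left goes first, Left must be able to make more further moves
  than Right in order to win.

  We first show that Left loses with any opening other than the move
  from $v'$ to $v$. If Left moves from $v$ to $v'$, Left is stuck. If
  Left moves to $v$ from one of the sides, Right starts at the
  neighbor of $v$ in the other side and walks toward that side's copy
  of $G$. This leaves Left at most three further moves. In all
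  remaining cases, Left's first edge is in one of the sides and Left
  is not on $v$. Right moves from $v'$ to $v$, and then makes $A$
  further moves in the other side. Left is confined to one side, and
  so has at most $A$ further moves by Lemma~\ref{lem:arm}.

  Now suppose that Left moves from $v'$ to $v$. There are three cases
  for Right's start.
  \begin{itemize}
  \item Case 1: Right starts at the tip of the spur. Left moves to
    $w$, and Right is stuck.
  \item Case 2: Right starts neither at the tip of the spur nor at the
    far end of the first side. Left makes $A$ further moves in the
    side that Right has not touched. Right is confined to the other
    side, and has at most $A-1$ further moves by Lemma~\ref{lem:arm}.
    So Left wins.
  \item Case 3: Right starts at the far end of the first side. If Left
    enters the second side, Left has at most $A$ further moves, and
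    Right wins by making $A$ further moves to the tip of the spur. If
    Left goes through $w$ into the spur, Left loses quickly.
    Otherwise, all moves are forced until Left has made $H$ further
    moves and Right has made $H-1$. The tokens are now at $s_L$ and
    $s_R$, the paths behind them are deleted, and it is Right's turn.
    This is the distinct edge game on $G$. By
    Proposition~\ref{prop:reduction}, Left wins it if and only if
    $\Phi$ is true.\qedhere
  \end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
  For Trail Trap, this follows from Proposition~\ref{prop:trailtrap}.
  In Tron with freely chosen starting vertices, a player's first turn
  consists only of placing the token. For this game, we remove $v'$
  and the tip of the spur from $U$. By the proof of
  Lemma~\ref{lem:arm}, a path that avoids $v$ now has length at most
  $A$, with equality only for paths from the far end of the first side
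  to the remaining leaf of the spur.

  If Left does not start at $v$, Right starts there and wins by making
  $A$ moves in the side that does not contain Left's token. If Left
  starts at $v$, we have the same three cases as above, with the
  remaining leaf of the spur in place of its tip. The only difference
  is that in Case 3, both players need $H$ moves to reach $G$, so that
  the vertex game on $G$ begins with Left's turn. Again, Left wins if
  and only if $\Phi$ is true.
\end{proof}

\section*{Conclusions and future work}

We showed that two pieces moving in the plane suffice to make Tron,
partizan edge Geography, Trail Trap, and Amazons PSPACE-complete. The
proof separates the alternating choices from the evaluation of the
formula. The choices are made on two tracks, the evaluation is done by
one player in a planar maze, and a short race keeps the players from
mixing up these two phases. Because the winner always has many moves
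to spare, the same network works for all four sets of rules.

Some questions remain. Okada \cite{Okada} also conjectured
PSPACE-completeness for the edge games in which both players choose
their starting vertices before anyone moves. Our argument in
Section~\ref{sec:trailtrap} does not cover these games, because it
relies on Left winning certain races by a single move, and there these
races are won by Right. Also, our boards have many holes, and our
Amazons positions are not claimed to be reachable from an empty board.
It would be interesting to know whether Tron and Amazons with one
queen stay PSPACE-complete when the free part of the board has no
holes.

\begin{thebibliography}{99}

\bibitem{Bodlaender}
H.~L. Bodlaender.
Complexity of path-forming games.
\emph{Theoretical Computer Science}, 110:215--245, 1993.

\bibitem{TrailTrap}
C.~Buchanan, M.~Carr, A.~Clifton, S.~G. Hartke, V.~Ir\v{s}i\v{c},
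N.~Sieger, and R.~Whitman.
Trail Trap: a variant of Partizan Edge Geography.
Preprint, 2024.

\bibitem{Buro}
M.~Buro.
Simple Amazons endgames and their connection to Hamilton circuits in
cubic subgrid graphs.
In \emph{Computers and Games (CG 2000)}, LNCS 2063. Springer, 2001.

\bibitem{DR}
E.~D. Demaine and M.~Rudoy.
Tree-residue vertex-breaking: a new tool for proving hardness.
In \emph{Proceedings of SWAT}, 2018.

\bibitem{FG}
N.~Fox and C.~Geissler.
On the computational complexities of various Geography variants.
arXiv:2108.09367, 2021.

\bibitem{FS}
A.~S. Fraenkel and S.~Simonson.
Geography.
\emph{Theoretical Computer Science}, 110:197--214, 1993.

\bibitem{FKUB}
T.~Furtak, M.~Kiyomi, T.~Uno, and M.~Buro.
Generalized Amazons is PSPACE-complete.
In \emph{Proceedings of IJCAI}, 2005.

\bibitem{Hearn}
R.~A. Hearn.
Amazons, Konane, and Cross Purposes are PSPACE-complete.
In \emph{Games of No Chance 3}, MSRI Publications 56. Cambridge
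University Press, 2009.

\bibitem{LS}
D.~Lichtenstein and M.~Sipser.
GO is polynomial-space hard.
\emph{Journal of the ACM}, 27:393--401, 1980.

\bibitem{McColl}
W.~F. McColl.
Planar crossovers.
\emph{IEEE Transactions on Computers}, C-30:223--225, 1981.

\bibitem{Miltzow}
T.~Miltzow.
Tron, a combinatorial game on abstract graphs.
In \emph{Fun with Algorithms}, 2012. arXiv:1110.3211.

\bibitem{MR}
W.~Mulzer and G.~Rote.
Minimum-weight triangulation is NP-hard.
\emph{Journal of the ACM}, 55(2), 2008.

\bibitem{Okada}
Y.~Okada.
The complexity of undirected partizan edge Geography.
arXiv:2609.18330, 2026.

\bibitem{Plesnik}
J.~Plesn\'ik.
The NP-completeness of the Hamiltonian cycle problem in planar
digraphs with degree bound two.
\emph{Information Processing Letters}, 8:199--201, 1979.

\bibitem{Schaefer}
T.~J. Schaefer.
On the complexity of some two-person perfect-information games.
\emph{Journal of Computer and System Sciences}, 16:185--225, 1978.

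\bibitem{SM}
L.~J. Stockmeyer and A.~R. Meyer.
Word problems requiring exponential time.
In \emph{Proceedings of STOC}, pages 1--9, 1973.

\bibitem{TT}
R.~Tamassia and I.~G. Tollis.
Planar grid embedding in linear time.
\emph{IEEE Transactions on Circuits and Systems}, 36:1230--1234, 1989.

\bibitem{Valiant}
L.~G. Valiant.
Universality considerations in VLSI circuits.
\emph{IEEE Transactions on Computers}, C-30:135--140, 1981.

\bibitem{Viglietta}
G.~Viglietta.
Gaming is a hard job, but someone has to do it!
\emph{Theory of Computing Systems}, 54:595--621, 2014.

\end{thebibliography}

\end{document}
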